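\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Optimal local decay for the ZR/BR system]
{On optimal regions of local decay for the Zakharov-Rubenchik/Benney-Roskes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider arbitrary finite-energy solutions of the one-dimensional Zakharov-Rubenchik/Benney-Roskes system. Along each sound characteristic, we prove that the integral of $|\psi|^2$ over a time interval of length $T$ is $O(T^{1/3})$. This gives decay in mean on every window of size $o(t^{2/3})$. Using long trains of small solitons, we show that the exponents $1/3$ and $2/3$ in these uniform estimates are optimal. Strictly between the two characteristics, we prove that all solutions decay along a given speed if and only if no soliton travels at that speed. On the cone of such speeds, enlarged by any $o(t)$, the component $\psi$ tends to zero uniformly as $t\to+\infty$, and the acoustic components tend to zero in mean. No smallness, parity or spatial decay is assumed.
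\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
This paper is about the local decay of solutions to the Zakharov-Rubenchik/Benney-Roskes (ZR/BR) system on the line,
\begin{equation}\label{zr}
\begin{cases}
i\partial_t\psi+\omega\partial_x^2\psi=\gamma\big(\eta-\tfrac12\alpha\rho+q|\psi|^2\big)\psi,\\
\theta\partial_t\rho+\partial_x(\eta-\alpha\rho)=-\gamma\partial_x(|\psi|^2),\\
\theta\partial_t\eta+\partial_x(\beta\rho-\alpha\eta)=\tfrac12\alpha\gamma\partial_x(|\psi|^2).
\end{cases}
\end{equation}
We write $U=(\psi,\rho,\eta)$. The complex function $\psi$ is the envelope of a short wave, and the real functions $\rho,\eta$ describe a long acoustic wave. We keep the assumptions of \cite{MP} on the parameters:
\[
\omega>0,\quad \gamma>0,\quad \beta>\alpha^2,\quad 0<\theta<1,\quad
q=\gamma+\frac{\alpha(\alpha\gamma-1)}{2(\beta-\alpha^2)}.
\]
The model goes back to Benney and Roskes \cite{BR} and to Zakharov and Rubenchik \cite{ZR}. We refer to \cite{LMS} for its physical background and for the higher-dimensional theory.

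\medskip

The last two equations of \eqref{zr} transport the combinations $\eta\pm\sqrt\beta\rho$ at the \emph{sound speeds}
\[
c_\pm:=\theta^{-1}\big(\pm\sqrt\beta-\alpha\big),\qquad c_-<0<c_+ .
\]
We call the speeds in $(c_-,c_+)$ \emph{subsonic}.

\medskip

Solitary waves were studied by Oliveira \cite{Ol}. For $v\neq c_\pm$ and $\sigma>0$, take
\[
\psi=e^{i(vx/2\omega-v^2t/4\omega+\sigma^2t)}R(x-vt),
\]
with $\rho$ and $\eta$ suitable multiples of $R^2(x-vt)$. Then \eqref{zr} reduces to $\omega R''-\sigma^2R=g(v)R^3$, where
\begin{equation}\label{defg}
g(v):=\gamma(q-\gamma)-\frac{\gamma^2(\alpha+2\theta v)^2}{4\big(\beta-(\alpha+\theta v)^2\big)}.
\end{equation}
Hence solitons of speed $v$ exist precisely when $g(v)<0$. The set of \emph{soliton-free subsonic speeds} is
\[
\cV:=\{v\in(c_-,c_+):\ g(v)\geq0\}.
\]
On $(c_-,c_+)$ the function $g$ is strictly concave (see \eqref{gsum}), tends to $-\infty$ at both ends, and has maximum $\gamma(q-\gamma)$. So $\cV$ is a compact interval, nonempty if and only if $\alpha\leq0$ or $\alpha\gamma\geq1$. It equals $\{0\}$ when $\alpha=0$, and it has positive length when $\alpha<0$ or $\alpha\gamma>1$.

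\medskip

System \eqref{zr} conserves mass, momentum and energy. Global well-posedness was proved by Oliveira \cite{Ol} in $H^2\times H^1\times H^1$, and by Linares and Matheus \cite{LM} in the energy space
\[
\cH:=H^1(\R)\times L^2(\R)\times L^2(\R).
\]
By a \emph{solution} we always mean the global solution $U\in C(\R,\cH)$ given by \cite{LM}.

\medskip

Virial methods give local decay for several one-dimensional models; see \cite{MuPo} for KdV-type equations, \cite{LZ} for the Schr\"odinger-KdV system, and \cite{Ma} for small odd solutions of the Zakharov system. For \eqref{zr}, the best result known to us is due to Mart\'inez and Palacios \cite[Theorem 1.1]{MP}. For large $t$ set
\[
\lambda_0(t)=t^{2/3}(\log\log t)^{-2/3},\qquad \mu_0(t)=t\log t\log\log t.
\]
They show that the mass of $\psi$ in windows of size $\lambda_0(t)$ around the sound characteristics is integrable at infinity against $dt/\mu_0(t)$. Item 1 of their theorem asserts the same for the whole energy norm along one characteristic, when $\alpha\neq0$. Item 2 asserts it for $|\psi_x|^2+|\psi|^4+\rho^2+\eta^2$ in the region $|x|\sim\lambda_0(t)$, when $\alpha=0$. In each case one obtains decay along some sequence of times. They also point out that their argument cannot reach windows of size $t^{1^-}$ \cite[Remark 2.2]{MP}.

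\subsection{Main results}
Below, $\lambda:[1,+\infty)\to[0,+\infty)$ is a continuous function. We say that $f\geq0$ \emph{tends to zero in mean} if $T^{-1}\int_1^Tf(t)\,dt\to0$ as $T\to+\infty$. This implies that $f(t)\to0$ outside a set of times of density zero.

Our first theorem concerns the sound characteristics. It holds for both of them and for every $\alpha$.

\begin{thm}\label{MT1}
For every $K>0$ there is $C>0$ such that the following holds for any solution with $\|U(0)\|_{\cH}\leq K$, any $y\in\R$ and any time interval $I$ of length $T\geq1$.
\begin{enumerate}[leftmargin=9mm,label=$\arabic*$.]
\item We have
\begin{equation}\label{line}
\int_I|\psi(t,y+c_\pm t)|^2dt\leq CT^{1/3}.
\end{equation}
\item For all $L\geq1$,
\begin{equation}\label{window}
\frac1T\int_I\int_{|x-y-c_\pm t|\leq L}\Big(|\psi_x|^2+|\psi|^2+\big(\eta\mp\sqrt\beta\rho\big)^2\Big)dxdt\leq \frac{CL}{T^{2/3}}.
\end{equation}
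\end{enumerate}
In particular, if $\lambda(t)=o(t^{2/3})$, the integral over $\{|x-c_\pm t|\leq\lambda(t)\}$ of the density in \eqref{window} tends to zero in mean.
\end{thm}

\begin{rem}
With the window $\lambda_0$ and the weight $1/\mu_0$, estimate \eqref{window} bounds the contribution of $[2^k,2^{k+1}]$ by $Ck^{-1}(\log k)^{-5/3}$. So it contains the time integrability of the mass in \cite{MP}. Two points in the statement given there (we refer to the arXiv version) need to be amended.

First, its windows are centered on $x=-c_\mp t$, whereas its proof works on $x=c_\pm t$. The latter lines are the correct ones. For instance, if $0<\alpha\gamma<1$, there are solitons of speed $-c_+$.

Second, $\rho$ and $\eta$ cannot both decay along a characteristic, as item 1 there asserts. Indeed,
\[
\psi=0,\qquad \eta\pm\sqrt\beta\rho=f(x-c_\pm t),\qquad \eta\mp\sqrt\beta\rho=0
\]
is a solution for any $f\in L^2$. Up to a factor, the combination in \eqref{window} is thus the only one that decays for all solutions.
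\end{rem}

The second theorem shows that the exponent $2/3$ comes from the equation and not from the method. We write $L_*(T):=T^{2/3}(\log T)^{1/3}$.

\begin{thm}\label{MT2}
Let $c\in\{c_-,c_+\}$.
\begin{enumerate}[leftmargin=9mm,label=$\arabic*$.]
\item For every $K>0$ there are $\delta,T_0>0$ such that, for each $T\geq T_0$, some solution with $\|U(0)\|_\cH\leq K$ satisfies
\begin{equation}\label{trapped}
\int_{|x-ct|\leq L_*(T)}|\psi(t,x)|^2dx\geq\delta\qquad\text{for all }t\in[0,T].
\end{equation}
Consequently, $\sup_y\int_0^T|\psi(t,y+ct)|^2dt\geq\frac\delta2(T/\log T)^{1/3}$.
\item Let $h$ be any positive function with $h(T)\to0$ as $T\to+\infty$. For all data in a dense $G_\delta$ subset of $\cH$,
\[
\limsup_{T\to+\infty}\ \frac1{h(T)}\,\sup_{y\in\R}\ \min_{0\leq t\leq T}\int_{|x-y-ct|\leq L_*(T)}|\psi(t,x)|^2dx=+\infty.
\]
\end{enumerate}
\end{thm}

Thus the mass in the windows $|x-c_\pm t|\leq t^r$ decays in mean, uniformly on balls of $\cH$, when $r<2/3$. For $r>2/3$ this fails on every ball, however small. Moreover, taking $h(T)=1/\log T$, we see that for a generic solution \eqref{line} is false with any exponent below $1/3$, even if $C$ is allowed to depend on the solution.

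\medskip

The restriction to $t^{2/3}$ disappears along soliton-free subsonic speeds. There we reach every sublinear window, and we obtain a true limit.

\begin{thm}\label{MT3}
Assume $\cV\neq\emptyset$ and $\lambda(t)=o(t)$, and set
\[
\Omega(t):=\{x\in\R:\ \dist(x,t\cV)\leq\lambda(t)\}.
\]
Every solution has the following properties.
\begin{enumerate}[leftmargin=9mm,label=$\arabic*$.]
\item It decays pointwise in time:
\[
\lim_{t\to+\infty}\ \sup_{x\in\Omega(t)}\Big(|\psi(t,x)|+\|(\rho,\eta)(t)\|_{L^2(x-1,x+1)}\Big)=0.
\]
In particular, $\|\psi(t)\|_{L^r(\Omega(t))}\to0$ for $2<r\leq\infty$.
\item The following quantity tends to zero in mean:
\[
\int_{\Omega(t)}\Big(\Big|\psi_x-\frac{ix}{2\omega t}\psi\Big|^2+|\psi|^4+\rho^2+\eta^2\Big)dx.
\]
\item For all $v\in\cV$, $y\in\R$, all intervals $I$ of length $T\geq1$ and all $T^{1/3}\leq L\leq T$,
\begin{equation}\label{rate}
\frac1T\int_I\int_{|x-y-vt|\leq L}\Big(\Big|\psi_x-\frac{iv}{2\omega}\psi\Big|^2+|\psi|^4+\rho^2+\eta^2\Big)dxdt\leq C\Big(\frac LT\Big)^{1/2},
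\end{equation}
where $C$ depends on the solution only through a bound for $\|U(0)\|_\cH$.
\end{enumerate}
\end{thm}

\begin{rem}
The region $\Omega(t)$ is optimal within the subsonic cone. Every $v\in(c_-,c_+)\setminus\cV$ is the speed of a soliton, and such speeds accumulate at both ends of $\cV$. Hence no subsonic speed can be added to $\cV$, and item 1 is false whenever $\limsup\lambda(t)/t>0$.
\end{rem}

\begin{rem}
When $\alpha=0$ we have $\Omega(t)=\{|x|\leq\lambda(t)\}$, and the derivative term in item 2 can be replaced by $|\psi_x|^2$. So the region $|x|\sim\lambda_0(t)$ of \cite{MP} becomes a full window of any size $o(t)$. Summing \eqref{rate} over dyadic intervals also gives, for every $r<1$,
\[
\int_1^{+\infty}\frac1t\int_{|x|\leq t^r}\big(|\psi_x|^2+|\psi|^4+\rho^2+\eta^2\big)dxdt<+\infty.
\]
When $\alpha<0$ or $\alpha\gamma>1$, the region $\Omega(t)$ grows linearly. Since
\[
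g(0)=\frac{\gamma\alpha(\alpha\gamma-2)}{4(\beta-\alpha^2)},
\]
decay near the origin holds exactly when $\alpha\leq0$ or $\alpha\gamma\geq2$, and not only when $\alpha=0$.
\end{rem}

\begin{rem}
Some questions remain open. A factor $(\log T)^{1/3}$ separates Theorems \ref{MT1} and \ref{MT2}. In item 2 of Theorem \ref{MT2}, the retained mass may tend to zero and $y$ depends on $T$. So we do not decide whether each individual solution decays, with no rate, on wider windows around $x=c_\pm t$. In Theorem \ref{MT3}, the $L^2(\Omega(t))$ norms in item 2 are only shown to converge in mean. Supersonic speeds are not treated.
\end{rem}

We close with the origin of the arguments. The use of the acoustic transport equations to control $|\psi|^2$, followed by a localized momentum, is due to \cite{MP}. We replace their weighted means by an exact identity for $\int_I|\psi|^2dt$.

Theorem \ref{MT2} rests on the following count. A soliton of speed $c_+-\sigma^2$ and width $\sigma^{-1}$ has squared $\cH$ norm of order $\sigma^3$. A train of $\sigma^{-3}$ such solitons has length about $\sigma^{-4}$, and it needs a time about $\sigma^{-6}$ to drift away from the characteristic. To control the train we use localized masses, as Martel, Merle and Tsai \cite{MMT} do for a fixed number of solitons. Here the number is unbounded, and we use a sharp Gagliardo-Nirenberg inequality in place of modulation theory.

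In Theorem \ref{MT3}, the combination of almost monotonicity with a rigidity argument for a weak limit follows the scheme of Martel and Merle \cite{MM}. Cut-offs of width $\sqrt t$ appear in \cite{MMT}. Item 2 is in the spirit of Graf's propagation estimate \cite{Gr}.

\section{Preliminary lemmas}

The change of variable $x\mapsto\sqrt\omega\,x$ replaces $(\omega,\theta)$ by $(1,\theta\sqrt\omega)$, and we never use that $\theta<1$. We therefore assume $\omega=1$ from now on.

We use the following facts from \cite[Theorems 1.1 and 1.2, their proofs, and Proposition 3.1]{LM}. The flow is continuous from $\cH$ to $C([-T,T],\cH)$ for every $T$, and data in $H^\infty$ give smooth solutions. Local solutions are built by contraction in the Bourgain space $X^{1,b}$, for some $b>1/2$, whose norm is $\|\langle\xi\rangle\langle\tau+\xi^2\rangle^b\widehat\psi\|_{L^2}$. On a time interval whose length depends only on the size of the datum in $\cH$, the function $\psi$ is bounded in $X^{1,b}$ in terms of that size, and the solution is unique in this class.

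\subsection{Virial identities}
Given $v\in\R$, we pass to the \emph{frame of speed $v$} by setting
\[
u(t,x):=e^{-i(vx/2+v^2t/4)}\psi(t,x+vt),\qquad
n_\pm(t,x):=\gamma\frac{2\sqrt\beta\mp\alpha}{4\sqrt\beta}\big(\eta\pm\sqrt\beta\rho\big)(t,x+vt).
\]
Since $|\alpha|<\sqrt\beta$, this change of unknowns is invertible. Note that $|u_x(t,x)|=|\psi_x-\frac{iv}2\psi|(t,x+vt)$. With $m:=|u|^2$, system \eqref{zr} becomes
\begin{equation}\label{frame}
\begin{cases}
iu_t+u_{xx}=(n_++n_-+\gamma qm)u,\\
(\partial_t+a_\pm\partial_x)n_\pm=-\kappa_\pm m_x,
\end{cases}
\qquad a_\pm:=c_\pm-v,\quad \kappa_\pm:=\pm\frac{\gamma^2(2\sqrt\beta\mp\alpha)^2}{8\theta\sqrt\beta}.
\end{equation}
We introduce the densities
\[
j:=\im(\bar uu_x),\qquad p:=j+\sum_\pm\frac{n_\pm^2}{2\kappa_\pm},\qquad
W:=\frac{\gamma q}2m^2+\sum_\pm\Big(n_\pm m+\frac{a_\pm}{2\kappa_\pm}n_\pm^2\Big).
\]
For $v\neq c_\pm$, put $s=\alpha+\theta v$, so that $\theta a_\pm=\pm\sqrt\beta-s$. Then
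\[
\sum_\pm\frac{\kappa_\pm}{a_\pm}=\gamma^2\,\frac{4\beta+\alpha^2-4\alpha s}{4(\beta-s^2)}
=\gamma^2+\frac{\gamma^2(2s-\alpha)^2}{4(\beta-s^2)}.
\]
Comparing with \eqref{defg}, we get
\begin{equation}\label{gsum}
g(v)=\gamma q-\frac{\kappa_+}{c_+-v}-\frac{\kappa_-}{c_--v}.
\end{equation}
Completing squares now gives
\begin{equation}\label{squares}
W=\frac{g(v)}2m^2+\sum_\pm\frac{a_\pm}{2\kappa_\pm}z_\pm^2,\qquad z_\pm:=n_\pm+\frac{\kappa_\pm}{a_\pm}m.
\end{equation}
For subsonic $v$, both coefficients $a_\pm/\kappa_\pm$ are positive.

\begin{lem}\label{laws}
In any frame, every solution satisfies, in the sense of distributions,
\begin{equation}\label{local}
m_t+2j_x=0,\qquad p_t+\partial_x\big(2|u_x|^2+W-\tfrac12m_{xx}\big)=0.
\end{equation}
Moreover, $M:=\int m$ and $E_v:=\int(|u_x|^2+W)$ do not depend on time.
\end{lem}

\begin{proof}
The densities $m,j,p,|u_x|^2,W$ depend continuously on $U\in\cH$ as elements of $L^1$. So it suffices to consider smooth solutions. Write $V=n_++n_-+\gamma qm$. The Schr\"odinger equation gives the first law in \eqref{local}, together with
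\[
j_t+\partial_x\big(2|u_x|^2-\tfrac12m_{xx}\big)=-mV_x,\qquad \frac d{dt}\int|u_x|^2=-\int Vm_t.
\]
The transport equations give
\[
(\partial_t+a_\pm\partial_x)\frac{n_\pm^2}{2\kappa_\pm}=-n_\pm m_x.
\]
The second law follows by addition, because $mV_x+(n_++n_-)m_x=\partial_x\big((n_++n_-)m+\frac{\gamma q}2m^2\big)$. Finally,
\[
\frac d{dt}\int W=\int Vm_t+\sum_\pm\int\big(m\,\partial_tn_\pm-a_\pm n_\pm m_x\big),
\]
and each integral in the sum vanishes after an integration by parts.
\end{proof}

Let $\Phi:=\tanh$. Given a center $y\in\R$ and a locally Lipschitz width $\ell(t)\geq1$, define
\begin{equation}\label{defI}
\cI(t):=\int\Phi\Big(\frac{x-y}{\ell(t)}\Big)p(t,x)\,dx,\qquad \chi(t,x):=\sech\Big(\frac{x-y}{\ell(t)}\Big).
\end{equation}
Testing the second law in \eqref{local} against this weight yields the following identity.

\begin{lem}\label{virial}
The function $\cI$ is locally Lipschitz and, for almost every $t$,
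\begin{equation}\label{dI}
\cI'=\frac1\ell\int\chi^2\big(2|u_x|^2+W\big)-\frac1{2\ell^3}\int\Phi'''\Big(\frac{x-y}\ell\Big)m-\frac{\ell'}\ell\int\frac{x-y}\ell\,\chi^2p.
\end{equation}
\end{lem}

We shall use the elementary bounds $|\chi_x|\leq\chi/\ell$, $|\Phi'''|\leq4\sech^2$ and $|s|\sech s\leq1$.

\subsection{Uniform boundedness and weak continuity}
Recall the sharp Gagliardo-Nirenberg inequality of Sz.-Nagy \cite{Na},
\begin{equation}\label{GN}
\|f\|_{L^4}^4\leq\tfrac1{\sqrt3}\|f\|_{L^2}^3\|f'\|_{L^2},\qquad f\in H^1(\R).
\end{equation}
The next bound is well known \cite{LM,MP}.

\begin{lem}\label{bound}
If $\|U(0)\|_\cH\leq K$, then $\sup_t\|U(t)\|_\cH\leq C(K)$. In particular, for $v\in[c_-,c_+]$, the quantities $\|u\|_{H^1}$, $\|n_\pm\|_{L^2}$, $\|p\|_{L^1}$ and $|\cI|$ are bounded in terms of $K$, uniformly in $t$, $v$, $y$ and $\ell$.
\end{lem}

\begin{proof}
The speed $v=0$ is subsonic. In this frame, \eqref{squares} and \eqref{GN} give
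\[
\|u_x\|_{L^2}^2+\sum_\pm\frac{a_\pm}{2\kappa_\pm}\|z_\pm\|_{L^2}^2\leq E_0+CM^{3/2}\|u_x\|_{L^2}.
\]
This bounds $u_x$ and $z_\pm$ in $L^2$, hence also $m$ and $n_\pm$.
\end{proof}

\begin{lem}\label{weak}
Let $U_k$ and $U$ be solutions with $U_k(0)\rightharpoonup U(0)$ weakly in $\cH$. Then $U_k(t)\rightharpoonup U(t)$ for every $t$, and $\psi_k\to\psi$ uniformly on compact subsets of $\R^2$. The same holds for solutions of \eqref{frame}.
\end{lem}

\begin{proof}
By Lemma \ref{bound} and the equations, $U_k$ is bounded in $L^\infty(\R,\cH)$ and $\partial_tU_k$ is bounded in $L^\infty(\R,(H^{-1})^3)$. By the Arzel\`a-Ascoli theorem, any subsequence has a further subsequence along which $U_k(t)\rightharpoonup U^*(t)$ for all $t$ and $\psi_k\to\psi^*$ locally uniformly. These convergences allow us to pass to the limit in \eqref{zr}. So $U^*$ solves \eqref{zr} with datum $U(0)$.

The functions $\psi_k$ are bounded in $X^{1,b}$ on each time interval of a fixed small length. By weak compactness, $\psi^*$ belongs to the same spaces. Uniqueness gives $U^*=U$. The last assertion follows by changing frame.
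\end{proof}

In Sections \ref{sec1} and \ref{sec3}, constants depend only on the parameters and on a bound $K$ for $\|U(0)\|_\cH$.

\section{Proof of Theorem \ref{MT1}}\label{sec1}

We treat $c_+$. For $c_-$ one exchanges the roles of $n_+$ and $n_-$. We work in the frame of speed $v=c_+$, where $a_+=0$ and $a_-/\kappa_->0$. Let $I=[t_0,t_1]$.

\subsection{Time integral of $|\psi|^2$}
Consider the continuous, non-negative function
\[
F(x):=\int_Im(t,x)\,dt=\int_I|\psi(t,x+c_+t)|^2dt.
\]
Conservation of mass gives $\|F\|_{L^1}=MT$. Integrating $\partial_tn_+=-\kappa_+m_x$ over $I$, we find
\[
\kappa_+F'=n_+(t_0)-n_+(t_1).
\]
By Lemma \ref{bound}, $\|F'\|_{L^2}\leq C$, independently of $I$. Therefore
\[
\|F\|_{L^\infty}^{3/2}\leq\frac32\int F^{1/2}|F'|\leq\frac32\|F\|_{L^1}^{1/2}\|F'\|_{L^2}\leq CT^{1/2},
\]
which is \eqref{line}.

\subsection{Time integral of the other components}
Take $\ell\equiv L$ in \eqref{defI}. In the present frame,
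\[
W=\frac{a_-}{2\kappa_-}n_-^2+\Big(n_++n_-+\frac{\gamma q}2m\Big)m,
\]
and the expression in parentheses is bounded in $L^2$. By the Cauchy-Schwarz and Sobolev inequalities,
\[
\int\chi^2\Big|n_++n_-+\frac{\gamma q}2m\Big|m\leq C\|\chi u\|_{L^4}^2\leq C\|\chi u\|_{L^2}\|\chi u\|_{H^1}\leq\int\chi^2|u_x|^2+C\int\chi^2m.
\]
Hence \eqref{dI} gives
\[
\int\chi^2\Big(|u_x|^2+\frac{a_-}{2\kappa_-}n_-^2\Big)\leq L\,\cI'+C\int\chi^2m.
\]
We integrate over $I$. Since $\cI$ is bounded and $\int\chi^2F\leq2L\|F\|_{L^\infty}$, we obtain
\[
\int_I\int\chi^2\big(|u_x|^2+m+n_-^2\big)dxdt\leq CL+CLT^{1/3}.
\]
Now $\chi\geq\sech1$ for $|x-y|\leq L$, and $|\psi_x(t,x+vt)|^2\leq2|u_x|^2+\frac{v^2}2m$. This proves \eqref{window}. The last assertion of the theorem follows by taking $I=[0,T]$, $y=0$ and $L=1+\max_{[1,T]}\lambda$. \qed

\section{Proof of Theorem \ref{MT2}}

\subsection{Trains of solitons}
Let $Q:=\sqrt2\sech$, and set
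\[
S(w):=\int\Big(|w_x|^2+|w|^2-\frac12|w|^4\Big).
\]
Then $\|Q\|_{L^2}^2=4$ and $S(Q)=8/3$. If $\|f\|_{L^2}^2=\mu$, then \eqref{GN} and a minimization over $\|f'\|_{L^2}$ give
\begin{equation}\label{action}
S(f)\geq\mu-\frac{\mu^3}{48}=\frac83-\frac{(\mu-4)^2(\mu+8)}{48}.
\end{equation}
For $d>0$ and an integer $\Lambda\geq1$, define a train of $\Lambda$ truncated solitons with spacing $d$ by
\begin{equation}\label{train}
w_0(x):=\sum_{k=1}^\Lambda Q_d(x-x_k),\qquad Q_d:=\big(Q-Q(d/8)\big)_+,\qquad x_k:=\big(k-\tfrac12\big)d.
\end{equation}
The summands have disjoint supports. The next lemma keeps the mass of the train in place for a time exponential in $d$. It uses no equation other than the local conservation of mass.

\begin{lem}\label{rigid}
There is an absolute constant $d_0$ with the following property. Let $d\geq d_0$, $N:=e^{d/200}$, $\Lambda\leq N$ and $0<t_*\leq N$. Suppose that $w\in C([0,t_*],H^1)$ satisfies $w(0)=w_0$ and
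\[
\partial_t|w|^2+2\partial_x\im(\bar ww_x)=0,\qquad S(w(t))\leq S(w_0)\quad\text{on }[0,t_*].
\]
Then $\int_0^{\Lambda d}|w(t,x)|^2dx\geq3\Lambda$ for all $t\in[0,t_*]$.
\end{lem}

\begin{proof}
In this proof all constants are absolute, and $d$ is large.

\medskip
\emph{Step 1: A priori bounds.}
We have $\|Q-Q_d\|_{H^1}\leq C\sqrt d\,e^{-d/8}\leq CN^{-20}$, and so
\begin{equation}\label{S0}
S(w_0)\leq\tfrac83\Lambda+CN^{-19}.
\end{equation}
The mass of $w$ is conserved and at most $4N$. By \eqref{GN} and \eqref{S0},
\begin{equation}\label{rough}
\|w\|_{H^1}^2+\|w\|_{L^4}^4\leq CN^3.
\end{equation}
Put $f:=|w|$, $j:=\im(\bar ww_x)$ and
\[
J:=\int\big(|w_x|^2-f_x^2\big)=S(w)-S(f)\geq0.
\]
Almost everywhere, $j^2=f^2(|w_x|^2-f_x^2)$. Hence, for bounded $\varphi$,
\begin{equation}\label{flux}
\int|\varphi j|\leq\sqrt J\,\|\varphi f\|_{L^2}.
\end{equation}

\medskip
\emph{Step 2: Localized masses.}
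Let $I_k:=((k-1)d,kd)$ for $1\leq k\leq\Lambda$, and let $Z$ be the complement of their union. Define
\[
\vartheta:=\frac\pi2e^{-\dist(x,Z)/4},\qquad \chi_0:=\sin\vartheta,\qquad \chi_k:=\mathbf 1_{I_k}\cos\vartheta\quad(1\leq k\leq\Lambda).
\]
These functions are Lipschitz, since $\cos\vartheta=0$ on $Z$. Using $\vartheta\leq\frac\pi2\sin\vartheta$, we see that
\begin{equation}\label{partition}
\sum_{k=0}^\Lambda\chi_k^2=1,\qquad \sum_{k=0}^\Lambda(\chi_k')^2=(\vartheta')^2\leq\frac{\pi^2}{64}\chi_0^2\leq\frac16\chi_0^2.
\end{equation}
On the set $D:=\bigcup_k[x_k-d/4,x_k+d/4]$ we have $\chi_0^2\leq3e^{-d/8}=3N^{-25}$. The function $\phi:=\min\{1,\dist(\cdot,\supp w_0)\}$ equals $1$ outside $D$. Set
\[
\mu_k:=\int\chi_k^2f^2\quad(0\leq k\leq\Lambda),\qquad Y:=\sum_{k=1}^\Lambda|\mu_k-4|,\qquad \nu:=\int\phi^2f^2.
\]
Initially, $Y(0)\leq CN^{-19}$ and $\nu(0)=0$.

Since $|(\cos^2\vartheta)'|\leq2\chi_0|\vartheta'|\leq\chi_0$, the continuity equation and \eqref{flux} give
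\begin{equation}\label{ode}
\sum_{k=1}^\Lambda|\mu_k'|\leq2\sqrt{J\mu_0}\leq J+\mu_0,\qquad |\nu'|\leq4\sqrt{J\nu}.
\end{equation}

\medskip
\emph{Step 3: Coercivity.}
Consider a time at which
\begin{equation}\label{boot}
Y\leq N^{-10},\qquad \nu\leq N^{-4}.
\end{equation}
Outside $D$, by \eqref{rough},
\[
f^2\leq\|\phi f\|_{L^2}\|(\phi f)_x\|_{L^2}\leq CN^{-1/2}\leq\tfrac13.
\]
Splitting the integral between $D$ and its complement, we deduce
\[
\frac12\int(1-\cos^4\vartheta)f^4\leq\int\chi_0^2f^4\leq\frac13\mu_0+CN^{-22}.
\]
Next, \eqref{partition} gives the localization identity
\[
\int f_x^2=\sum_{k=0}^\Lambda\int\big((\chi_kf)_x\big)^2-\int(\vartheta')^2f^2,
\]
and we also have $\sum_{k\geq1}\chi_k^4=\cos^4\vartheta$. Applying \eqref{action} to each $\chi_kf$ with $k\geq1$, where $\mu_k\leq5$, we obtain
\[
S(f)\geq\sum_{k=1}^\Lambda S(\chi_kf)+\Big(1-\frac16-\frac13\Big)\mu_0-CN^{-22}\geq\frac83\Lambda-Y^2+\frac12\mu_0-CN^{-22}.
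\]
Since $J+S(f)=S(w)\leq S(w_0)$, it follows from \eqref{S0} and \eqref{boot} that
\begin{equation}\label{coercive}
J+\tfrac12\mu_0\leq Y^2+CN^{-19}\leq CN^{-19}.
\end{equation}

\medskip
\emph{Step 4: Conclusion.}
Suppose that \eqref{boot} holds on $[0,t]$, with $t\leq t_*\leq N$. Integrating \eqref{ode} with the help of \eqref{coercive}, we get
\[
Y(t)\leq CN^{-18},\qquad \nu(t)\leq\Big(2\int_0^t\sqrt J\Big)^2\leq CN^{-17}.
\]
These bounds strictly improve \eqref{boot}. By continuity, \eqref{boot} holds on all of $[0,t_*]$. Therefore $\int_0^{\Lambda d}f^2\geq\sum_{k\geq1}\mu_k\geq4\Lambda-Y\geq3\Lambda$.
\end{proof}

\subsection{Nearly sonic trains}
We prove item 1 for $c=c_+$. The proof for $c_-$ is the same, with $v=c_-+\sigma^2$ below. Fix $0<r\leq1/40$. For large $T$, set
\[
d:=200\log T,\qquad \sigma:=\Big(\frac{r^2d}T\Big)^{1/6},\qquad \Lambda:=\lfloor r^2\sigma^{-3}\rfloor,\qquad v:=c_+-\sigma^2,\qquad \Gamma:=-g(v).
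\]
As $T\to+\infty$, we have $\sigma\to0$, $\Lambda\sigma^3\to r^2$ and, by \eqref{gsum}, $\Gamma\sigma^2\to\kappa_+$. So for large $T$ the speed $v$ is subsonic, $\Gamma>0$, and $|\kappa_\pm/a_\pm|\leq2\Gamma$. Also $1\leq\Lambda\leq T=e^{d/200}$.

In the frame of speed $v$, take the data
\[
u(0,x):=\sigma\Gamma^{-1/2}w_0(\sigma x),\qquad n_\pm(0,x):=-\frac{\kappa_\pm}{a_\pm}|u(0,x)|^2,
\]
with $w_0$ given by \eqref{train}. With constants depending only on the parameters,
\[
\|u(0)\|_{H^1}^2\leq C\Lambda\sigma\Gamma^{-1}\leq Cr^2,\qquad \|n_\pm(0)\|_{L^2}^2\leq C\Lambda\sigma^3\leq Cr^2.
\]
We choose $r$, independently of $T$, so that $\|U(0)\|_\cH\leq K$.

By construction $z_\pm(0)=0$. Since $v$ is subsonic, \eqref{squares} and the conservation of $E_v$ give
\[
\int\Big(|u_x|^2-\frac\Gamma2|u|^4\Big)(t)\leq E_v=\int\Big(|u_x|^2-\frac\Gamma2|u|^4\Big)(0).
\]
Together with the mass law in \eqref{local}, this shows that
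\[
w(t,x):=\sigma^{-1}\Gamma^{1/2}u(\sigma^{-2}t,\sigma^{-1}x)
\]
satisfies the hypotheses of Lemma \ref{rigid} with $t_*=\sigma^2T\leq T$. Consequently, for $T$ large and $0\leq t\leq T$,
\[
\int_{vt}^{vt+\Lambda d/\sigma}|\psi(t,x)|^2dx\geq\frac{3\Lambda\sigma}\Gamma\geq\frac{r^2}{\kappa_+}=:\delta.
\]
Finally, $\Lambda d/\sigma\leq r^2d\sigma^{-4}=\sigma^2T$ and $|vt-c_+t|\leq\sigma^2T$. So on the interval of integration,
\[
|x-c_+t|\leq2\sigma^2T=2(200r^2)^{1/3}L_*(T)\leq L_*(T).
\]
This proves \eqref{trapped}. The lower bound that follows it is obtained by integrating over $[0,T]$ and using Fubini's theorem.

\subsection{Generic solutions}
For an integer $k\geq2$, let $\mathcal O_k$ be the set of data in $\cH$ for which there exist $T\geq k$ and $y\in\R$ with
\begin{equation}\label{open}
\min_{0\leq t\leq T}\int_{|x-y-ct|\leq L_*(T)}|\psi(t,x)|^2dx>kh(T).
\end{equation}
This set is open, by continuity of the flow.

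To see that it is dense, fix $U_0\in\cH$ and $K>0$. Let $\delta$ and $T_0$ be given by item 1, and choose $T\geq\max\{k,T_0\}$ with $kh(T)<\delta$. Let $U_1$ be the datum provided by item 1 for this $T$. As $y\to+\infty$, we have $U_0(\cdot+y)+U_1\rightharpoonup U_1$. By Lemma \ref{weak} and translation invariance, the solution with datum $U_0+U_1(\cdot-y)$ satisfies \eqref{open} for large $y$. This datum lies within distance $K$ of $U_0$.

By Baire's theorem, $\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set, and its elements satisfy item 2. \qed

\section{Decay in soliton-free regions}\label{sec3}

In this section we prove Theorem \ref{MT3}. We work in frames of speed $v\in\cV$, and set $G:=|u_x|^2+W$. Since $\cV$ is a compact subset of $(c_-,c_+)$ on which $g\geq0$, identity \eqref{squares} gives
\begin{equation}\label{positive}
|u_x|^2+z_+^2+z_-^2\leq CG,\qquad n_\pm^2\leq C(z_\pm^2+m^2),\qquad \int G=E_v\leq C.
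\end{equation}
Here and below, constants are uniform in $v\in\cV$.

\subsection{Time integrability}
The term containing $\Phi'''$ in \eqref{dI} has no sign. We make it integrable in time by letting the width grow like a square root.

\begin{lem}\label{monotone}
In \eqref{defI}, assume that $|\ell'|\leq1/\ell$, and set $\cG(t):=\int\chi^2G$. Then
\begin{equation}\label{pbound}
\int\chi\big(|p|+m^2\big)\leq C\big(\cG^{1/2}+\ell^{-1}\big),
\end{equation}
and, for almost every $t$,
\begin{equation}\label{almost}
\cI'\geq\frac{\cG}{2\ell}-\frac C{\ell^3}.
\end{equation}
\end{lem}

\begin{proof}
We have $|p|\leq|u||u_x|+C(z_+^2+z_-^2+m^2)$. By the Cauchy-Schwarz inequality, Lemma \ref{bound} and \eqref{positive},
\[
\int\chi\big(|u||u_x|+z_+^2+z_-^2\big)\leq C\cG^{1/2}.
\]
Moreover,
\[
\int\chi m^2\leq M\|\chi m\|_{L^\infty}\leq M\int|(\chi m)_x|\leq2M\int\chi|u||u_x|+\frac{M^2}\ell.
\]
This proves \eqref{pbound}. Inserting it in \eqref{dI}, we find
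\[
\cI'\geq\frac\cG\ell-\frac C{\ell^3}-\frac1{\ell^2}\int\chi|p|\geq\frac\cG\ell-\frac{C\cG^{1/2}}{\ell^2}-\frac C{\ell^3},
\]
and \eqref{almost} follows from Young's inequality.
\end{proof}

\begin{cor}\label{integrability}
\begin{enumerate}[leftmargin=9mm,label=$\arabic*$.]
\item If $y\in\R$, $|I|=T\geq1$ and $T^{1/3}\leq L\leq T$, then
\begin{equation}\label{average}
\frac1T\int_I\int_{|x-y|\leq L}\big(G+|p|+m^2\big)dxdt\leq C\Big(\frac LT\Big)^{1/2}.
\end{equation}
\item The functional $\cI_0$ with center $0$ and width $\sqrt t$ has a finite limit as $t\to+\infty$, and
\begin{equation}\label{parabola}
\int_1^{+\infty}\frac1{\sqrt t}\int_{|x|\leq\sqrt t}G\,dxdt\leq C.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
For $\ell\equiv L$, integration of \eqref{almost} gives $\int_I\cG\leq C(L+T/L^2)\leq CL$. We then average \eqref{pbound} over $I$, using the Cauchy-Schwarz inequality and $L^{-1}\leq(L/T)^{1/2}$. This proves item 1.

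For $\ell=\sqrt t$, the error $\ell^{-3}$ is integrable on $[1,+\infty)$ and $\cI_0$ is bounded. So item 2 follows from \eqref{almost}.
\end{proof}

By \eqref{positive}, estimate \eqref{average} implies \eqref{rate}. This proves item 3 of Theorem \ref{MT3}.

\subsection{Pointwise decay}
Let $t_k\to+\infty$ and $x_k\in\Omega(t_k)$. To prove item 1, it suffices to show that
\begin{equation}\label{goal}
|\psi(t_k,x_k)|+\|(\rho,\eta)(t_k)\|_{L^2(x_k-1,x_k+1)}\to0
\end{equation}
along a subsequence. We may assume that $x_k/t_k\to v\in\cV$. We work in the frame of this speed, where $x_k$ corresponds to $y_k:=x_k-vt_k=o(t_k)$.

\medskip
\emph{Step 1: A bound independent of the scale.}
We claim that there is $C_1$ such that, for every $R\geq1$,
\begin{equation}\label{key}
\limsup_{k\to\infty}\int_{t_k}^{t_k+R^2}\int_{|x-y_k|\leq R}G\,dxdt\leq C_1.
\end{equation}
Fix $R$. Let $\cI_k$ and $\cG_k$ correspond to the center $y_k$ and the width
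\[
\ell_k(t):=\big(R^2+|t-t_k|\big)^{1/2},
\]
which satisfies $|\ell_k'|\leq1/\ell_k$. We compare $\cI_k$ with $\cI_0$ at two well-chosen times.

Set $L_k:=\big(t_k(|y_k|+\sqrt{t_k})\big)^{1/2}$, so that
\[
|y_k|+\sqrt{t_k}=o(L_k),\qquad L_k=o(t_k).
\]
Apply \eqref{average} with $I=[0,3t_k]$, $y=0$ and $L=L_k$. It gives times $s_k\in[t_k/2,t_k]$ and $s_k'\in[2t_k,3t_k]$ at which $\int_{|x|\leq L_k}|p|\,dx\to0$. At these times, the weights defining $\cI_k$ and $\cI_0$ both equal $\operatorname{sgn}x+o(1)$, uniformly for $|x|\geq L_k$. Since $p$ is bounded in $L^1$, it follows that $\cI_k-\cI_0\to0$ at $s_k$ and at $s_k'$. As $\cI_0$ converges at infinity, we conclude that
\[
\cI_k(s_k')-\cI_k(s_k)\to0.
\]
Integrating \eqref{almost} over $[s_k,s_k']$ therefore gives
\[
\limsup_{k\to\infty}\int_{s_k}^{s_k'}\frac{\cG_k}{\ell_k}\,dt\leq C\int_\R\frac{dt}{(R^2+|t|)^{3/2}}=\frac{4C}R.
\]
For large $k$, the interval $[t_k,t_k+R^2]$ is contained in $[s_k,s_k']$, and on it $R\leq\ell_k\leq2R$. This proves \eqref{key}.

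\medskip
\emph{Step 2: Decay of $\psi$.}
The translates
\[
(u^k,n_\pm^k)(t,x):=(u,n_\pm)(t_k+t,y_k+x)
\]
solve \eqref{frame}. After extracting a subsequence, their values at $t=0$ converge weakly in $\cH$. By Lemma \ref{weak}, they converge weakly at every time to a solution $(u^*,n_\pm^*)$, and $u^k\to u^*$ locally uniformly.

By \eqref{squares}, $G$ is a combination of the squares of $|u_x|$, $m$ and $z_\pm$ with non-negative coefficients. So weak lower semicontinuity, Fatou's lemma and \eqref{key} show that the density $G^*$ of the limit satisfies
\[
\int_0^{R^2}\int_{|x|\leq R}G^*dxdt\leq C_1\qquad\text{for all }R\geq1.
\]
Letting $R\to+\infty$, we get $\int_0^{+\infty}\int_\R G^*dxdt\leq C_1$. But $\int_\R G^*dx$ is the conserved energy $E_v$ of the limit solution, so it must vanish. By \eqref{positive}, $u^*_x\equiv0$, and hence $u^*\equiv0$. Thus $u^k\to0$ locally uniformly in $(t,x)$. In particular, $\psi(t_k,x_k)\to0$.

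\medskip
\emph{Step 3: Decay of $\rho$ and $\eta$.}
Since $u^k$ is bounded in $H^1$, Step 2 implies that $\partial_x|u^k|^2\to0$ in $L^2_{\mathrm{loc}}(\R)$, locally uniformly in $t$. Fix $A>0$. Integrating the transport equations in \eqref{frame} along their characteristics, we find
\[
\sup_{0\leq t\leq A}\big\|n_\pm^k(t,\cdot+a_\pm t)-n_\pm^k(0,\cdot)\big\|_{L^2(-1,1)}\to0.
\]
Choose $R$ with $R^2\geq A$ and $R\geq1+|a_\pm|A$. By \eqref{positive} we have $n_\pm^2\leq C(G+m^2)$, and the second term tends to zero locally uniformly for the translates. Hence \eqref{key} yields
\[
A\limsup_{k\to\infty}\|n_\pm^k(0)\|_{L^2(-1,1)}^2\leq CC_1.
\]
Since $A$ is arbitrary, \eqref{goal} follows. The decay of $\psi$ in $L^r(\Omega(t))$ follows by interpolation with the mass. This proves item 1.

\subsection{Decay of the full solution}
It remains to prove item 2. In the original variables, set
\[
H:=\Big|\psi_x-\frac{ix}{2t}\psi\Big|^2+|\psi|^4+\rho^2+\eta^2.
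\]
Write $\cV=[v_1,v_2]$. Then $\Omega(t)$ is the union of $t\cV$ and of the two windows $\{|x-v_it|\leq\lambda(t)\}$.

On these windows, replacing $x/t$ by $v_i$ in $H$ costs at most a factor $2$ and an integrated error $CM\lambda(t)^2/t^2$, which tends to zero. Apply \eqref{rate} with $I=[0,T]$ and $L=T^{1/3}+\max_{[1,T]}\lambda=o(T)$. It shows that the integral of $H$ over each window tends to zero in mean. This ends the proof if $v_1=v_2$.

Suppose now that $v_1<v_2$, and write $G_v$ for the density $G$ in the frame of speed $v$. If $v\in\cV$ and $|x-vt|\leq\sqrt t$, then \eqref{positive} gives
\[
H(t,x)\leq C\Big(G_v(t,x-vt)+|\psi(t,x)|^4+t^{-1}|\psi(t,x)|^2\Big).
\]
For large $t$ and any $x\in t\cV$, the set of such speeds $v$ has measure at least $t^{-1/2}$. Averaging over this set and integrating in $x$, we obtain
\[
\int_{t\cV}H\,dx\leq CB(t)+C\int_{t\cV}|\psi|^4dx+\frac Ct,\qquad
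B(t):=\sqrt t\int_\cV\int_{|x|\leq\sqrt t}G_v(t,x)\,dxdv.
\]
The last two terms in the inequality tend to zero, by item 1. Integrating \eqref{parabola} over $v\in\cV$ gives
\[
\int_1^{+\infty}\frac{B(t)}t\,dt<+\infty.
\]
By dominated convergence, $T^{-1}\int_1^TB(t)\,dt=\int_1^T\frac tT\,\frac{B(t)}t\,dt\to0$. This proves item 2 and completes the proof of Theorem \ref{MT3}. \qed

\end{document}
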